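\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemme}[propo]{Lemma}
\newtheorem{defi}[propo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Per}{\operatorname{Per}}

\begin{document}

\title{First-Order Phase Transition in the Continuum Random Cluster Model for Every $q>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The continuum random cluster model is the Boolean model in $\R^d$, with activity $z$ and law of radii $Q$, reweighted by $q^{N_{cc}}$, where $N_{cc}$ counts the connected components. Dereudre and Houdebert found distinct Gibbs measures for non-integrable radii, and suggested that a phase transition should occur for integrable laws close to that regime. We prove that the model with bounded radii has a first-order transition, in every dimension $d\ge2$ and for every real $q>1$, under an explicit condition of polydispersity. The condition holds for truncations of very heavy tails, and for any bounded law to which a distant atom of small mass is added. In the second case we locate the critical activity and show that the intensity jumps there. For suitable laws with two radii, exactly two extremal stationary phases coexist and the percolation probability jumps from $0$ to nearly $1$, even in the plane and for $q$ close to $1$. The proof uses no correlation inequality and no cluster expansion. Its main tools are a Peierls argument inside a minimal counterexample and an entropy estimate on a dead leaves tessellation.
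\end{abstract}

\section{Introduction}

The continuum random cluster model (CRCM) is a Gibbsian germ-grain model with three parameters. Balls are placed in $\R^d$ by a Poisson process of activity $z>0$, their radii have law $Q$, and a configuration with $N_{cc}$ connected components receives the weight $q^{N_{cc}}$. For $q=1$ this is the Boolean model. For integer $q$ it is the Widom-Rowlinson model with the colours erased, and in that role it was used in \cite{cck,gh} to prove the breaking of the colour symmetry first established in \cite{ruelle}. This symmetry breaking does not give distinct CRCMs, because the ordered phases become equal once the colours are erased.

Dereudre and Houdebert \cite{dh} constructed the model in infinite volume. They expected uniqueness to fail at special critical values of the parameters. They proved that it fails when $\int R^dQ(dR)=\infty$, $q\ge2$ is an integer and $z$ is small. In that case one of the two measures is the Poisson process, whose balls cover the whole space. They proposed to turn this into a phase transition for integrable radii, by a Pirogov-Sinai analysis of the limit $\int R^dQ(dR)\to\infty$. Later papers treat percolation \cite{houdebert}, uniqueness at small activity \cite{hth} and the Widom-Rowlinson model with random radii \cite{dh19}. We know of no published example of non-uniqueness for the CRCM with integrable radii.

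On $\Z^d$ the random cluster transition is of first order for large $q$ \cite{lmmrs}. It is continuous for $d=2$ and $1\le q\le4$ \cite{dst} and, according to the recent preprint \cite{cont}, for $d\ge3$ and $1<q<2$. In the continuum, first-order transitions have been observed numerically for Potts models \cite{gll}. They have been proved for Potts models with a Kac potential and at least three colours \cite{dmpv}, for non-symmetric Widom-Rowlinson models \cite{bkl}, and for saturated interactions \cite{drc}. These proofs need a precise description of each competing phase.

In this paper we carry out the programme of \cite{dh} for a large class of laws $Q$ and for every real $q>1$. Our first theorem gives a criterion for the coexistence of a \emph{covered} phase, in which big balls fill almost all the space, with a \emph{fragmented} phase, in which they are almost absent. Our second theorem describes the transition for $Q=(1-a)Q_0+a\delta_L$ with $L$ large. It shows that the lattice continuity theorems have no general counterpart in the continuum. The mechanism is a depletion effect in the sense of \cite{ao}: a big ball costs one factor $q$ for each small component that it swallows. Extra degrees of freedom are known to produce first-order transitions at small $q$ on the lattice as well \cite{eit}.

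The difficulty is that the fragmented phase is essentially an arbitrary CRCM. It satisfies no FKG inequality, it may be critical, and it need not be unique. We therefore never analyse it. Instead we prove an upper bound on partition functions in domains of arbitrary shape, with the exact pressure as volume term and a small boundary term. In a smallest domain violating this bound, contours are rare; this step is inspired by Zahradn\'{\i}k's induction \cite{zahradnik}. We then pave the space with pieces of independent copies of that domain, following Matheron's dead leaves construction (see \cite{bgr}). An entropy inequality of Shearer type \cite{shearer} shows that the resulting process would exceed the pressure, which is impossible.

Our results have limits. They give no transition for constant radii and say nothing for $q<1$. Among truncated power laws they reach only those with a small tail index.

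Section \ref{s.not} contains the notations and some general properties of the model. The results are stated in Section \ref{s.res}. Theorem \ref{t1} is proved in Section \ref{s.p1} and Theorem \ref{t2} in Section \ref{s.p2}.

\section{Notations and preliminaries}\label{s.not}

\subsection{State space and reference measure}

We fix $d\ge2$ and $q>1$. The law $Q$ is carried by $(0,L]$ for some $L<\infty$, and $v_d$ is the volume of the unit ball. A configuration $\omega$ is a family of closed balls $X=(x,R)$ whose centres form a locally finite set. We write $\omega_\Lambda$ for the balls centred in $\Lambda$. The Poisson process with intensity measure $z\,dx\,Q(dR)$ is denoted by $\pi$, and its restriction to $\Lambda$ by $\pi_\Lambda$. A probability measure $P$ on configurations is \emph{stationary} if it is invariant under all translations. Its mean number of centres per unit volume is then denoted by $\rho(P)$.

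\subsection{Continuum Random Cluster Model}

A \emph{cluster} is a connected component of the intersection graph of the balls. The number of clusters of a finite configuration satisfies
\begin{equation}\label{sub}
N_{cc}(\omega+\omega')\le N_{cc}(\omega)+N_{cc}(\omega').
\end{equation}
For bounded $\Lambda$, the limit $N^\Lambda_{cc}(\omega)=\lim_{\Delta\uparrow\R^d}\big(N_{cc}(\omega_\Delta)-N_{cc}(\omega_{\Delta\setminus\Lambda})\big)$ exists \cite{dh}, and it is at most $N_{cc}(\omega_\Lambda)$.

\begin{defi}
$P$ is a CRCM$(z,Q,q)$ if, for every bounded $\Lambda$, the conditional law of $\omega_\Lambda$ given $\omega_{\Lambda^c}$ has a density proportional to $q^{N^\Lambda_{cc}(\omega)}$ with respect to $\pi_\Lambda$.
\end{defi}

A stationary CRCM exists for every $z>0$: take the $\Z^d$-invariant measure of \cite[Theorem 1]{dh} and average it over translations. A CRCM conditioned on a tail event is again a CRCM. Let $k(X,\omega)$ be the number of clusters of $\omega$ met by $X$, and put $\gamma(X,\omega)=q^{1-k(X,\omega)}$. By \cite{nz,dh}, $P$ is a CRCM if and only if, for all $f\ge0$,
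\begin{equation}\label{gnz}
\E\sum_{X\in\omega}f(X,\omega-\delta_X)=z\,\E\int f(X,\omega)\,\gamma(X,\omega)\,dx\,Q(dR).
\end{equation}
Since $\gamma\le q$, the balls in any part of the state space are, given the other balls, stochastically dominated by the Poisson process of activity $qz$ \cite{gk}.

\subsection{Pressure and specific entropy}

Let $Z_\Lambda=\int q^{N_{cc}}d\pi_\Lambda$. By \eqref{sub} the \emph{pressure}
$$p=p(z)=p(z,Q,q)=\lim|\Lambda|^{-1}\log Z_\Lambda$$
exists along cubes, and $0\le p\le(q-1)z$. The function $p$ is convex in $\log q$, and $p+z$ is convex in $\log z$. For a stationary $P$ of finite intensity, let $\I(P)$ be its specific relative entropy with respect to $\pi$. Let
$$N_P=\lim|\Lambda|^{-1}\E N_{cc}(\omega_\Lambda)$$
be its mean number of clusters per unit volume. Counting each ball with the inverse of the size of its cluster shows that $N_P$ is the intensity of finite clusters.

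\begin{lemme}\label{l.var}
Under a CRCM, the law of $\omega_\Lambda$ in a cube $\Lambda$ has density at most
\begin{equation}\label{dens}
q^{N_{cc}(\omega_\Lambda)}\,e^{-p|\Lambda|+o(|\Lambda|)}
\end{equation}
with respect to $\pi_\Lambda$, where the error term is deterministic. Every stationary $P$ of finite intensity satisfies
\begin{equation}\label{var}
p\ge N_P\log q-\I(P),
\end{equation}
with equality if $P$ is a CRCM. In that case $N_P$ is a subgradient of $p$ in $\log q$, and $\rho(P)$ is a subgradient of $p+z$ in $\log z$.
\end{lemme}

\begin{proof}
Forbid centres within distance $2L$ of $\Lambda^c$. This shows that the normalizing constant of the conditional law in $\Lambda$ is at least $e^{p|\Lambda|-o(|\Lambda|)}$, whatever $\omega_{\Lambda^c}$, and \eqref{dens} follows. Inequality \eqref{var} is the limit of the Gibbs variational inequality for $Z_\Lambda$. The reverse inequality follows by integrating the logarithm of \eqref{dens}. For the last claim, apply \eqref{var} to the same $P$ with other values of $q$ or $z$.
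\end{proof}

We need two elementary bounds, valid for every $r>0$. Balls in distinct clusters are disjoint, so every stationary CRCM satisfies
\begin{equation}\label{upN}
N_P\le (v_dr^d)^{-1}+qz\,Q((0,r)).
\end{equation}
Next apply \eqref{var} to the Poisson process of activity $qz$ restricted to radii at most $r$, and count only its isolated balls. This gives
\begin{equation}\label{lowp}
p\ge z\Big(qQ((0,r])-1-q\log q\,\big(1-e^{-qzv_d(2r)^d}\big)\Big).
\end{equation}

\begin{lemme}\label{l.closed}
Let $z_n\to z>0$ and let $P_n$ be a stationary CRCM$(z_n,Q,q)$. Then a subsequence converges, on bounded local functions, to a stationary CRCM$(z,Q,q)$.
\end{lemme}

\begin{proof}
We follow \cite[Section 4]{dh}. The intensities and, by Lemma \ref{l.var}, the specific entropies are bounded. Hence a subsequence converges to a stationary $P$ \cite{gz}. For a large cube $\Delta$, let $k_\Delta$ be the number of clusters of $\omega_\Delta$ met by $X$. Let $k^\Delta$ be the same number when all clusters having a centre within $2L$ of $\Delta^c$ count as one. These functions are local and $k^\Delta\le k\le k_\Delta$.

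Pass to the limit in \eqref{gnz}, using Poisson domination for uniform integrability. Under $P$, the left-hand side lies between the right-hand sides computed with $k_\Delta$ and with $k^\Delta$. In particular the conditional laws of $P$ in bounded sets are equivalent to the Poisson laws. The Burton-Keane argument then shows that there is at most one infinite cluster \cite[Section 4.2]{dh}. Therefore $k_\Delta$ and $k^\Delta$ both tend to $k$, and \eqref{gnz} holds for $P$.
\end{proof}

\section{Results}\label{s.res}

Fix a threshold $\ell\in(0,L]$ such that $a:=Q([\ell,L])>0$. A ball is \emph{big} if its radius is at least $\ell$, and \emph{small} otherwise. Under a stationary law, the asymptotic fraction $\Theta$ of the space covered by big balls exists almost surely. A stationary CRCM is called \emph{covered} if $\Theta>1/2$ almost surely, and \emph{fragmented} if $\Theta<1/2$ almost surely.

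\begin{theo}\label{t1}
There are positive constants $\eta,c,K$, depending only on $d\ge2$ and $q>1$, with the following property. Assume that
$$\int_{R<\ell}R\,Q(dR)\le\eta\,a\ell\quad{\bf(A)}\qquad\text{and}\qquad z_0\,a\,\ell^d\ge K\log\frac{2L}{a\ell}\quad{\bf(B)}.$$
For $z\ge z_0$ put $\tau=za\ell^d$.
\begin{enumerate}
\item Every stationary CRCM$(z,Q,q)$ is fragmented, covered, or a mixture of one of each kind. In a fragmented one, the big balls cover a fraction at most $e^{-c\tau}$ of the space, and $N_P\ge za/(2\log q)$. In a covered one, the infinite cluster covers a fraction at least $1-e^{-c\tau}$, and $N_P\le e^{-c\tau}\ell^{-d}$.
\item For each $z\ge z_0$ there is at most one covered CRCM. For $z$ large there is no fragmented one.
\item If moreover $p(z_0)\ge\ell^{-d}$, there exists $z_c>z_0$ at which a fragmented and a covered CRCM coexist. The function $p(z_c,Q,\cdot)$ is not differentiable at $q$.
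\end{enumerate}
\end{theo}

Assumption {\bf(A)} requires the big balls to carry most of the mean radius. By \eqref{lowp}, the assumption in item 3 holds for a suitable $z_0$ when more than a fraction $1/q$ of the balls are much smaller than $\ell$. A first application concerns the limit proposed in \cite{dh}.

\begin{coro}
There is $\alpha_0=\alpha_0(d,q)\in(0,1)$ such that the following holds. Let $Q$ be a law on $(0,\infty)$ whose tail $T(r)=Q((r,\infty))$ is regularly varying with index $-\alpha$, where $0<\alpha<\alpha_0$. Then for all large $L$ the model with law of radii $Q(\,\cdot\,|R\le L)$ has a first-order transition in the sense of item 3.
\end{coro}

\begin{proof}
Take $\alpha_0=\eta/(1+\eta)$ and $\ell=\sqrt L$, so that $a\sim T(\ell)=\ell^{-\alpha+o(1)}$. By Karamata's theorem $\int_{R<\ell}R\,Q(dR)\sim\frac{\alpha}{1-\alpha}\ell\, T(\ell)$, which gives {\bf(A)}. Choose $r$ with $Q((0,r])>1/q$. By \eqref{lowp} there is $z_0>0$ such that $p(z_0)$ is bounded away from $0$ as $L\to\infty$. Then {\bf(B)} and $p(z_0)\ge\ell^{-d}$ hold for large $L$.
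\end{proof}

When the big balls have a single radius we can say much more.

\begin{theo}\label{t2}
Let $Q_0$ be any law on $(0,r]$, with pressure $p_0$, and let $0<a<1-1/q$. The equation
$$p_0\big((1-a)z\big)=az$$
has a unique positive solution $z_*$. Fix $z_0\in(0,z_*)$, and let $Q=(1-a)Q_0+a\delta_L$ and $\ell=L$. For $L$ large there is $z_c=z_c(L)>z_0$, which tends to $z_*$ as $L\to\infty$, with the following properties.
\begin{enumerate}
\item For $z_0\le z<z_c$ every stationary CRCM is fragmented. For $z>z_c$ there is exactly one stationary CRCM, and it is covered. At $z_c$ both kinds exist, the covered one has a strictly larger intensity, and $p$ is not differentiable in $z$.
\item Assume that $2qz_*v_d(2r)^d<1$, which is true when $a$ is close enough to $1-1/q$. Then for $z_0\le z\le z_c$ the fragmented CRCM is unique and has no infinite cluster.
\end{enumerate}
\end{theo}

Item 2 applies, for every $d\ge2$ and $q>1$, to a law with the two radii $1$ and $L$. On $[z_0,\infty)$ uniqueness then fails at exactly one activity, where there are exactly two extremal stationary CRCMs. The volume fraction of the infinite cluster is $0$ on $[z_0,z_c)$ and exponentially close to $1$ above $z_c$.

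In item 1 the mass $a$ can be arbitrarily small. Hence the compactly supported laws with a first-order transition are dense, in total variation, among all laws on $(0,\infty)$.

\section{Proof of Theorem \ref{t1}}\label{s.p1}

In Section \ref{ss.cont} we define contours and compute their cost. Section \ref{ss.up} contains the main step, an upper bound on partition functions. In Section \ref{ss.pei} we deduce a Peierls estimate for every stationary CRCM. The two kinds of phases are described in Sections \ref{ss.two} and \ref{ss.uni}, and their coexistence is proved in Section \ref{ss.coex}.

\subsection{Spins and contours}\label{ss.cont}

The statement is invariant under dilations, so we take $\ell=2\sqrt d$. We identify $i\in\Z^d$ with the cell $i+[0,1)^d$. Distances between sites are measured in the sup norm. Two sites are \emph{neighbours} if they are at distance $1$, and connectedness refers to this relation. A big ball contains the cell of its centre and all neighbouring cells. Put
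$$w=za,\qquad m=z\int_{R<\ell}R\,Q(dR).$$
Then $w$ is a fixed multiple of $\tau$, and {\bf(A)} reads $m\le2\sqrt d\,\eta w$. The letters $c,C$ denote positive constants that depend only on $d$ and $q$ and may change from line to line. We take $\eta$ small and $K$ large. By {\bf(B)}, $w$ is then large and $Lz\le Cw\,e^{Cw/K}$. So any fixed power of $L$ and $z$ can be absorbed in a factor $e^{-cw}$.

The \emph{spin} $s_i$ is $1$ if a big ball is centred in $i$, and $0$ otherwise. We call the cell \emph{occupied} or \emph{empty} accordingly. Adding a ball multiplies $q^{N_{cc}}$ by at most $q$. Therefore
\begin{equation}\label{mom}
\E\big[\text{number of centres in }i\,\big|\,\text{all the spins}\big]\le1+qz.
\end{equation}
This holds under a CRCM. It also holds in finite volume under any density proportional to $q^{N_{cc}}$ times the indicator of an event depending only on the spins.

For $V\subset\Z^d$, let $\partial V$ be the set of sites of $V$ with a neighbour outside $V$. Let $\Per(V)$ be the number of unit faces between $V$ and $V^c$. A site of $V$ is \emph{correct in $V$} if all its neighbours in $V$ have the same spin as itself. The \emph{contours of $V$} are the connected components of the set of incorrect sites. We omit $V$ when $V=\Z^d$. We use the following classical fact \cite{timar}:
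\begin{center}
{\bf(T)}\quad if $A$ and $A^c$ are connected, then $\partial A$ is connected.
\end{center}
A contour is said to be \emph{around} $i$ if its bounding box contains $i$.

\begin{lemme}\label{l.sea}
Consider a random spin configuration on $\Z^d$ whose contours are almost surely finite. Suppose that each finite $\Gamma$ is a contour with probability at most $\epsilon^{|\Gamma|}$, where $\epsilon$ is small. Then almost surely there are finitely many contours around each site, and exactly one component of constant spin is infinite. This component, called the \emph{sea}, contains any given site with probability at least $1-C\epsilon$.
\end{lemme}

\begin{proof}
At most $C^n$ connected sets of $n$ sites have $i$ in their bounding box. So the mean number of contours around $i$ is at most $C\epsilon$.

Let $A$ be a finite component of constant spin, and let $\bar A$ be $A$ with its holes filled. By {\bf(T)}, $\partial\bar A$ lies in a single contour, and this contour is around every site of $\bar A$. The outer neighbours of $\bar A$ form a connected set of constant spin. Their component is either infinite or has a filling strictly larger than $\bar A$. Iterating from the component of the origin, we reach an infinite component. By {\bf(T)}, two infinite components would be separated by an infinite contour. Finally, a site outside the sea has a contour around it.
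\end{proof}

For finite $V$, let $\mathcal B_V$ be the event that every site of $\partial V$ is correct in $V$. Define
$$Z(V)=\int_{\mathcal B_V}q^{N_{cc}(\omega_V)}\,d\pi,\qquad \kappa=\frac{w}{4d\,3^d},\qquad\epsilon_0=e^{-w/(4\cdot3^d)}.$$

\begin{lemme}\label{l.cut}
Let $\Gamma\subset V$. Let $E_{V,\Gamma}$ be the event that $\Gamma$ is a union of contours of $V$ and that all sites of $\partial V\setminus\Gamma$ are correct in $V$. Then
$$\int_{E_{V,\Gamma}}q^{N_{cc}(\omega_V)}\,d\pi\le\epsilon_0^{|\Gamma|}\,e^{-2d\kappa|\Gamma|}\,Z(V\setminus\Gamma).$$
\end{lemme}

\begin{proof}
On $E_{V,\Gamma}$, each site of $\Gamma$ has a neighbour of opposite spin, and that neighbour is in $\Gamma$. This has two consequences. First, at least $|\Gamma|/3^d$ cells of $\Gamma$ are empty, an event of $\pi$-probability at most $2^{|\Gamma|}e^{-w|\Gamma|/3^d}$. Second, each cell of $\Gamma$ is contained in a big ball centred in $\Gamma$, so that $N_{cc}(\omega_\Gamma)\le|\Gamma|$.

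Sites of $V\setminus\Gamma$ adjacent to $\Gamma$ are correct, so $\mathcal B_{V\setminus\Gamma}$ holds. By \eqref{sub} and the independence of $\omega_\Gamma$ and $\omega_{V\setminus\Gamma}$, the integral is at most $(2q\,e^{-w/3^d})^{|\Gamma|}Z(V\setminus\Gamma)$. This is enough since $w$ is large.
\end{proof}

\subsection{An upper bound on partition functions}\label{ss.up}

\begin{propo}\label{p.up}
For every finite $V\subset\Z^d$,
$$Z(V)\le\exp\big(p|V|+\kappa\Per(V)\big).$$
\end{propo}

\begin{proof}
Suppose not, and let $V$ be a counterexample of minimal cardinality. It is not empty. It is connected, because over the components of $V$ the function $Z$ is submultiplicative and the right-hand side is multiplicative.

\medskip
{\it 1) One spin dominates in $V$.}

Consider the probability measure with density $q^{N_{cc}}\mathbf 1_{\mathcal B_V}/Z(V)$ with respect to $\pi_V$. Let $\Gamma\subset V$ be non-empty. We have $p\ge0$ and $\Per(V\setminus\Gamma)\le\Per(V)+2d|\Gamma|$. By minimality,
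$$Z(V\setminus\Gamma)\le e^{p|V|+\kappa\Per(V)+2d\kappa|\Gamma|}\le e^{2d\kappa|\Gamma|}Z(V).$$
By Lemma \ref{l.cut}, $\Gamma$ is a contour of $V$ with probability at most $\epsilon_0^{|\Gamma|}$.

Let $H$ be a component of $V^c$. By {\bf(T)}, the sites of $V$ adjacent to $H$ form a connected set. They are correct in $V$, so they share the same spin, and we give this spin to all of $H$. The extended configuration has the same contours as $V$, so Lemma \ref{l.sea} applies to it.

Choose $s\in\{0,1\}$ such that the sea has spin $s$ with probability at least $1/2$. Let $\mu$ be the measure conditioned on this event, and let $Z_s\ge Z(V)/2$ be its normalizing constant. Call a cell \emph{wrong} if its spin is not $s$. Then
\begin{equation}\label{wrong}
\mu(i\text{ is wrong})\le C\epsilon_0\qquad\text{for all }i\in V.
\end{equation}

\medskip
{\it 2) Sharing $\log Z_s$ among the cells.}

For $U\subset V$, let $H(U)$ be the relative entropy of the marginal $\mu_U$ with respect to $\pi_U$. Order $V$ lexicographically and put $h_i=H(\{j\le i\})-H(\{j<i\})$. The reference measure is a product, so a conditional relative entropy can only increase when we condition on more cells. The chain rule then gives
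\begin{equation}\label{shearer}
H(U)\le\sum_{i\in U}h_i,\qquad\text{with equality for }U=V.
\end{equation}
Give each ball a weight equal to the inverse of the size of its cluster in $\omega_V$. The total weight is $N_{cc}(\omega_V)$. Any subconfiguration has at least as many clusters as its total weight. Let $n_i$ be the mean total weight of the balls centred in $i$, and put $u_i=n_i\log q-h_i$. Then
\begin{equation}\label{sumu}
\sum_{i\in V}u_i=\log q\;\E_\mu N_{cc}-H(V)=\log Z_s.
\end{equation}

\medskip
{\it 3) A patchwork.}

Let $\Lambda$ be a large cube of cells. Assign to each $i\in\Lambda$ a vector $x(i)\in\Z^d$ such that $i-x(i)\in V$. The \emph{leaf} of $x$ is $\{i\in\Lambda:x(i)=x\}$. The \emph{seam} $\Sigma$ is the union of the closed faces that separate two cells of $\Lambda$ in different leaves, and $|\Sigma|$ is the number of these faces. A cell with a face in $\Sigma$ is a \emph{seam cell}. We claim that
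\begin{equation}\label{patch}
\log Z_\Lambda\ge\sum_{i\in\Lambda}u_{i-x(i)}-C(1+m)|\Sigma|.
\end{equation}

For each $x$, take an independent sample of $\mu$, translate it by $x$, and keep the balls centred in the leaf of $x$. Then delete every small ball that meets $\Sigma$. Call the result $\xi$. The deletion does not change the spins.

The set of small balls meeting $\Sigma$ has mass at most $Cm|\Sigma|$ for the measure $z\,dx\,Q(dR)$. Emptying a part of the state space raises the relative entropy by at most its mass. So by \eqref{shearer} the relative entropy of $\xi$ with respect to $\pi_\Lambda$ is at most
$$\sum_{i\in\Lambda}h_{i-x(i)}+Cm|\Sigma|.$$

Call \emph{piece} a cluster of the balls of $\xi$ centred in a single leaf. The mean number of deleted balls is at most $qCm|\Sigma|$, and each has weight at most $1$. So the mean number of pieces is at least $\sum_in_{i-x(i)}-Cm|\Sigma|$. A piece is a cluster of $\xi$ unless it meets a ball of another leaf. We now count the pieces that do.

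Let $b=\lceil2L\rceil+2$, and let $W$ be the set of cells of $\Lambda$ within distance $b$ of a seam cell. Suppose that a ball $X$ of some piece meets a ball $Y$ of another leaf. The segment joining their centres meets $\Sigma$ and is covered by $X\cup Y$. Hence both centres lie in $W$, and one of the two balls is big. There are two cases.
\begin{itemize}
\item If $s=0$, the cell of that big ball is wrong. So $X$ is centred within distance $b$ of a wrong cell of $W$.
\item If $s=1$, take a shortest face-to-face path from the cell of $X$ to a seam cell within distance $b$. Stop at the first cell that is wrong or is a seam cell. Up to that cell the path stays in $W$ and in the leaf of $X$. If the last cell is wrong, we have the same conclusion as for $s=0$. Otherwise all cells of the path are occupied, and the piece of $X$ contains all the big balls of a seam cell. There are at most $2|\Sigma|$ such pieces.
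\end{itemize}
By \eqref{wrong} and \eqref{mom}, the mean number of balls centred within distance $b$ of a wrong cell of $W$ is at most
$$2|\Sigma|\,(2b+1)^{2d}\,(1+qz)\,C\epsilon_0\le|\Sigma|.$$
Therefore $\E N_{cc}(\xi)\ge\sum_in_{i-x(i)}-(Cm+3)|\Sigma|$. The Gibbs variational inequality for $Z_\Lambda$, applied to the law of $\xi$, gives \eqref{patch}.

\medskip
{\it 4) Dead leaves.}

Attach independent uniform marks to the points of $\Z^d$, and let $x(i)$ be the point of $i-V$ with the largest mark. Then $i-x(i)$ is uniform on $V$. For a coordinate vector $e$, we have $x(i)\ne x(i+e)$ exactly when the largest mark of $(i-V)\cup(i+e-V)$ lies outside the intersection of these two sets. This has probability at most $|V\triangle(V+e)|/|V|$. Summing over the $d$ directions,
$$\E|\Sigma|\le|\Lambda|\Per(V)/|V|.$$
Average \eqref{patch} over the marks, use \eqref{sumu}, and let $\Lambda\uparrow\R^d$. We obtain $p|V|\ge\log Z_s-C(1+m)\Per(V)$, and hence
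$$\log Z(V)\le p|V|+\log2+C(1+m)\Per(V).$$
Since $m\le C\eta w$ and $w$ is large, the right-hand side is at most $p|V|+\kappa\Per(V)$. This contradicts the choice of $V$.
\end{proof}

\subsection{Peierls estimate in infinite volume}\label{ss.pei}

\begin{propo}\label{p.pei}
Let $\epsilon=2^{3^d}\epsilon_0$. For every stationary CRCM $P$ and every finite $F\subset\Z^d$,
$$P(\text{all sites of $F$ are incorrect})\le\epsilon^{|F|}.$$
\end{propo}

\begin{proof}
We first prove the bound up to a boundary factor. Let $\Lambda$ be a cube and let $G\subset\Lambda\setminus\partial\Lambda$. Suppose that all sites of $G$ are incorrect, and let $\Gamma\supset G$ be the union of the contours of $\Lambda$ that meet $G\cup\partial\Lambda$. Then $E_{\Lambda,\Gamma}$ occurs. By \eqref{dens}, Lemma \ref{l.cut} and Proposition \ref{p.up},
$$P(E_{\Lambda,\Gamma})\le e^{o(|\Lambda|)}\epsilon_0^{|\Gamma|}.$$
A possible set $\Gamma$ of size $n$ is determined by testing the sites of $\partial\Lambda$ and then, one after another, the neighbours of the sites known to be in $\Gamma$. So there are at most $2^{|\partial\Lambda|+3^dn}$ of them. Summing over $n\ge|G|$, we get, uniformly in $G$,
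\begin{equation}\label{global}
P(\text{all sites of $G$ are incorrect})\le e^{o(|\Lambda|)}\epsilon^{|G|}.
\end{equation}

Now place $M$ disjoint translates of $F$ in $\Lambda\setminus\partial\Lambda$, with $M$ proportional to $|\Lambda|$. Let $J$ be the number of translates that consist of incorrect sites, and let $t>0$. Expanding $(1+t)^J$ as a sum over sets of translates and using \eqref{global},
$$\E(1+t)^J\le e^{o(M)}\big(1+t\epsilon^{|F|}\big)^M.$$
By stationarity $\E J=M\theta$, where $\theta$ is the probability to be bounded. Jensen's inequality and the limit $M\to\infty$ give $\theta\log(1+t)\le\log(1+t\epsilon^{|F|})$. Let $t\to0$.
\end{proof}

\subsection{The two kinds of phases}\label{ss.two}

By Proposition \ref{p.pei}, all contours are almost surely finite and Lemma \ref{l.sea} applies. Let $S$ be the spin of the sea. It is tail measurable. Conditioning on its value therefore splits a stationary CRCM into CRCMs invariant under $\Z^d$.

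We check that these are stationary, and identify them. The proof of Proposition \ref{p.pei} uses only invariance under $\Z^d$, so it applies to $P$ conditioned on any $\Z^d$-invariant tail event. Under such a conditional law with $S=1$, the mean of $\Theta$ is at least $1-C\epsilon$. Under one with $S=0$, it is at most $CL^d\epsilon$. Hence the events $\{S=1,\Theta\le1/2\}$ and $\{S=0,\Theta\ge1/2\}$ are null. Thus, up to null sets, $\{S=1\}=\{\Theta>1/2\}$ and $\{S=0\}=\{\Theta<1/2\}$. These events are invariant under all translations, which gives the decomposition in item 1.

Suppose that $P$ is covered. The cells of the sea are covered by an infinite cluster, which contains every ball centred in them. So this cluster covers a fraction at least $1-C\epsilon$ of the space, and by \eqref{mom}
$$N_P\le(1+qz)\,C\epsilon\le e^{-cw}.$$
If all cells within distance $\lceil2L\rceil+2$ of the origin are occupied, a ball centred at the origin meets at most one cluster. Then \eqref{gnz} and Lemma \ref{l.var} give
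\begin{equation}\label{cov}
\rho(P)\ge z(1-e^{-cw}),\qquad p\le N_P\log q\le e^{-cw}.
\end{equation}

Suppose that $P$ is fragmented. By \eqref{mom}, the big balls have intensity at most $e^{-cw}$. Let $P^{\rm sm}$ be the law of the small balls. Relative entropy with respect to a product measure is superadditive. So $\I(P)$ is at least $\I(P^{\rm sm})$ plus the relative entropy of a single spin. A cell is empty with probability $e^{-w}$ under $\pi$, and with probability at least $1-C\epsilon$ under $P$. Therefore
\begin{equation}\label{frag}
\I(P)\ge\I(P^{\rm sm})+(1-C\epsilon)w-\log2\ge\I(P^{\rm sm})+w-1.
\end{equation}
Hence $N_P\log q=p+\I(P)\ge w/2$. This proves item 1.

Choose $r$ so small that $qQ((0,r))<a/(4\log q)$. The last inequality is then incompatible with \eqref{upN} for large $z$. So there is no fragmented CRCM for large $z$.

\subsection{Uniqueness of the covered phase}\label{ss.uni}

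We compare two independent samples, in the spirit of disagreement percolation \cite{bm}. Group the cells into cubic \emph{blocks} of side $b=\lceil2L\rceil+2$.

\begin{lemme}\label{l.shell}
Suppose that any $n$ given blocks are all \emph{bad} with probability at most $\beta^n$, where $\beta$ is small. Then almost surely every bounded set is contained in a finite union of blocks $U$ with the following properties. The sets $U$ and $U^c$ are connected, and no bad block lies within two blocks of a boundary block of $U$.
\end{lemme}

\begin{proof}
Let $D$ be the set of blocks within three blocks of a bad one. Any $n$ given blocks belong to $D$ with probability at most $(C\beta)^{cn}$, so the components of $D$ are finite. Take a cube of blocks containing the bounded set, add the components of $D$ that meet or touch it, and fill the holes. Every boundary block of the resulting set has a neighbour outside $D$.
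\end{proof}

Let $\omega$ and $\omega'$ be independent samples of two stationary CRCMs. Declare a block bad if it contains an incorrect site of $\omega$ or of $\omega'$. By Proposition \ref{p.pei}, the lemma applies with $\beta=2b^d\epsilon$. The blocks within two blocks of the boundary of $U$ form a connected \emph{shell} of correct sites. So in each sample the spin is constant on the shell. If the shell is not in the sea, some contour is around every site of $U$. Only finitely many contours are around the origin, so for large $U$ the shell lies in the sea of both samples.

Assume now that both CRCMs are covered. Call a finite set of cells $U$ \emph{sealed} if $U$ and $U^c$ are connected and if, in both samples, the following two layers are occupied: the cells of $U$ within distance $b$ of $U^c$, and the cells of $U^c$ within distance $b$ of $U$. Fix a cube $\Delta$. With probability tending to $1$ as $\Lambda\uparrow\R^d$, there is a sealed set between $\Delta$ and $\Lambda$. The union of all such sets, with its holes filled, is sealed. Call it $U^*$.

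The event $\{U^*=U\}$ is the intersection of $\{U\text{ is sealed}\}$ with an event that depends only on the balls centred outside $U$. If $U$ is sealed, then by {\bf(T)} the balls of the inner layer lie in one cluster of $\omega_U$, and those of the outer layer lie in one cluster of $\omega_{U^c}$. These two clusters meet, and no other ball of $\omega_U$ meets a ball of $\omega_{U^c}$. So $N^U_{cc}(\omega)=N_{cc}(\omega_U)-1$.

Given $U^*=U$, the configurations $\omega_U$ and $\omega'_U$ therefore have the same law. Its density is proportional to $q^{N_{cc}}$ on the event that the inner layer is occupied. Letting $\Lambda\uparrow\R^d$ shows that the two CRCMs agree on $\Delta$. This completes the proof of item 2.

\subsection{Coexistence}\label{ss.coex}

Let $A_{\rm f}$ be the set of activities $z\ge z_0$ that admit a fragmented CRCM, and $A_{\rm c}$ the set of those that admit a covered one. By item 1, their union is $[z_0,\infty)$.

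Both sets are closed. Indeed, by Lemma \ref{l.closed} a sequence of fragmented CRCMs has a limit point, which is a stationary CRCM with $P(s_0=1)\le C\epsilon$. This limit is not covered, so it has a fragmented component. The argument for $A_{\rm c}$ is the same.

By \eqref{cov} and the assumption $p(z_0)\ge\ell^{-d}$, we have $z_0\notin A_{\rm c}$. By item 2, large activities are not in $A_{\rm f}$. Since $[z_0,\infty)$ is connected, there is a point $z_c>z_0$ in $A_{\rm f}\cap A_{\rm c}$. The two CRCMs at $z_c$ have different values of $N_P$. By Lemma \ref{l.var}, the pressure is not differentiable in $q$. \qed

\section{Proof of Theorem \ref{t2}}\label{s.p2}

We return to the original unit of length. In Section \ref{ss.int} we bound the intensity of a CRCM by its pressure. In Section \ref{ss.crit} this bound shows that the coexistence point is unique. Section \ref{ss.perc} deals with percolation.

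\subsection{An inequality for the intensity}\label{ss.int}

Let $N_P'$ be the intensity of finite clusters with at least two balls.

\begin{lemme}\label{l.vir}
Every stationary CRCM satisfies $\rho(P)\le z+p-N'_P\log q$. Consequently $p(z)/z$ is non-increasing.
\end{lemme}

\begin{proof}
Let $\psi(t)=t\log t-t+1$. Wu's logarithmic Sobolev inequality \cite{wu} states that every positive probability density $F$ with respect to $\pi_\Lambda$ satisfies
$$\int F\log F\,d\pi_\Lambda\le z\iint F(\omega)\,\psi\Big(\frac{F(\omega+\delta_X)}{F(\omega)}\Big)\,dx\,Q(dR)\,\pi_\Lambda(d\omega),$$
where $x$ ranges over $\Lambda$. Take for $F$ the density of $\omega_\Lambda$ under $P$. By \eqref{gnz}, the ratio is the conditional expectation of $\gamma(X,\omega)$ given $\omega_\Lambda$. Since $\psi$ is convex,
$$\I(P)\le z\,\E\int\psi\big(\gamma((0,R),\omega)\big)\,Q(dR).$$
By \eqref{gnz} again, $z\E\int\gamma\,dQ=\rho(P)$, and
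$$z\,\E\int\gamma\log\gamma\,dQ=\log q\;\E\sum_{X\in\omega_{[0,1]^d}}\big(1-k(X,\omega-\delta_X)\big)\le(N_P-N'_P)\log q,$$
because only isolated balls give a positive term. Inserting these bounds in $p=N_P\log q-\I(P)$ gives the inequality.

By Lemma \ref{l.var}, $p$ is locally Lipschitz and $zp'(z)=\rho(P)-z$ for almost every $z$. So $zp'\le p$ almost everywhere.
\end{proof}

We also need a lower bound on $N_P'$. Let $\Delta$ be the cube of side $10r$ centred at the origin. Condition on all the balls except the small ones centred in $\Delta$, and suppose that no big ball meets $\Delta$. Give the empty configuration weight $1$. The normalizing constant of the conditional law is then at most $e^{(q-1)z|\Delta|}$. A configuration consisting of two intersecting balls centred within distance $r$ of the origin forms a cluster and has weight $q$. Such configurations have positive Poisson probability. Therefore
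\begin{equation}\label{pairs}
N'_P\ge c_0(z)\,P(\text{no big ball meets }\Delta),
\end{equation}
where $c_0$ is positive, continuous and independent of $L$. The same argument gives $N_P'>0$ for every stationary CRCM with law of radii $Q_0$.

\subsection{The critical activity}\label{ss.crit}

By the last remark and Lemma \ref{l.vir}, $p_0(z)/z$ is strictly decreasing. It tends to $q-1$ as $z\to0$, by \eqref{lowp}. It tends to $0$ as $z\to\infty$, by \eqref{upN} and the inequality $p_0\le N_P\log q$. Put
$$g(z)=p_0((1-a)z)-az.$$
Then $g(z)/z$ is continuous and decreases strictly from $q(1-a)-1>0$ to $-a$. So $g$ has a unique positive zero $z_*$, and $z_*\to0$ as $a\uparrow1-1/q$.

Forbidding the big balls shows that $p\ge g$, so $p(z_0)\ge g(z_0)>0$. All the assumptions of Theorem \ref{t1} therefore hold for large $L$. Let $z_c$ be a coexistence point. The bound $N_P\ge za/(2\log q)$ and \eqref{upN} show that fragmented CRCMs can exist only for $z\le z_1$, with $z_1$ independent of $L$. Below, $o(1)$ refers to $L\to\infty$ and is uniform in $z\in[z_0,z_1]$.

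By \eqref{cov}, Lemma \ref{l.vir} and \eqref{pairs}, there is $c_1>0$ independent of $L$ such that
\begin{align}
P\text{ covered}&\ \Longrightarrow\ p(z)=o(1)\ \text{ and }\ \rho(P)\ge z-o(1),\label{i1}\\
P\text{ fragmented}&\ \Longrightarrow\ \rho(P)\le z+p(z)-c_1.\label{i2}
\end{align}
At $z_c$, the covered CRCM thus has a larger intensity than every fragmented one. By Lemma \ref{l.var}, $p$ is not differentiable at $z_c$.

Suppose that $P'$ is covered at $z'$ and $P''$ is fragmented at $z''$, with $z_0\le z'<z''$. Since $p(z)/z$ is non-increasing, \eqref{i1} gives $p=o(1)$ on $[z',z'']$. For large $L$, \eqref{i2} then gives $\rho(P'')\le z''-3c_1/4$. Intensities are subgradients of a convex function, so they increase with the activity. In particular
$$z'-c_1/4\le\rho(P')\le\rho(P''),$$
and so $z'\le z''-c_1/2$. For almost every $z\in[z''-c_1/2,z'']$ we have
$$zp'(z)\le\rho(P'')-z\le-c_1/4.$$
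As $p(z'')\ge0$, it follows that $p(z''-c_1/2)\ge c_1^2/(8z_1)$. This contradicts $p=o(1)$ on $[z',z'']$. Hence there is no covered CRCM on $[z_0,z_c)$ and no fragmented one above $z_c$. With Theorem \ref{t1}, this proves item 1.

It remains to locate $z_c$. By \eqref{i1}, $g(z_c)\le p(z_c)=o(1)$. Let $P$ be fragmented at $z_c$. The intensity of its big balls is $o(1)$, so \eqref{sub} gives $N_P\le N_{P^{\rm sm}}+o(1)$. In the original units, \eqref{frag} reads $\I(P)\ge\I(P^{\rm sm})+az_c-o(1)$. Applying \eqref{var} to $P^{\rm sm}$, we get
$$0\le p(z_c)=N_P\log q-\I(P)\le g(z_c)+o(1).$$
Thus $g(z_c)\to0$, and $z_c\to z_*$.

\subsection{Absence of percolation in the fragmented phase}\label{ss.perc}

Assume that $2qz_*v_d(2r)^d<1$. For large $L$ we have $2qz_cv_d(2r)^d\le\theta$, with $\theta<1$ independent of $L$. Let $z\in[z_0,z_c]$, and let $\omega$ and $\omega'$ be independent samples of two fragmented CRCMs. We first show that $\omega+\omega'$ has no infinite cluster.

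We use the cells and blocks of Section \ref{s.p1}, whose sides are now proportional to $L$. Declare a block bad in either of two cases:
\begin{itemize}
\item it contains an incorrect site of $\omega$ or of $\omega'$;
\item a chain of small balls of $\omega+\omega'$ starts in the block and travels a distance of at least one cell side.
\end{itemize}
Given the big balls, the small balls of $\omega+\omega'$ are dominated by a Poisson process of activity $2qz$. In that process the mean number of chains of $n+1$ balls starting in a given block is at most $C'L^d\theta^n$, with $C'$ independent of $L$. A chain that travels one cell side needs a number of balls proportional to $L$. So for this Poisson process the second case has probability $o(1)$. It is an increasing event, and it depends only on the balls centred in the block and its neighbours. The first case depends only on the big balls, and is controlled by Proposition \ref{p.pei}. The hypothesis of Lemma \ref{l.shell} therefore holds with $\beta=o(1)$.

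As in Section \ref{ss.uni}, every bounded set is surrounded by a shell without bad blocks that lies in both seas. No big ball is centred in this shell. A chain of balls from the inside to infinity would have a ball centred in a boundary block of $U$. It would then travel one cell side using only small balls, which is excluded. So all clusters of $\omega+\omega'$ are finite. In particular a fragmented CRCM has no infinite cluster.

Finally, let $\Lambda$ be a cube. Let $\mathcal C$ consist of the balls in those clusters of $\omega+\omega'$ that contain a ball centred outside $\Lambda$. Condition on the balls of $\mathcal C$ and on the sample to which each belongs. The other balls do not meet $\mathcal C$, so $N_{cc}^\Lambda$ is the number of their clusters plus a term fixed by the conditioning. The remaining balls of $\omega$ and those of $\omega'$ therefore have the same conditional law. It is the Poisson process of balls centred in $\Lambda$ and disjoint from $\mathcal C$, reweighted by $q^{N_{cc}}$. As $\Lambda\uparrow\R^d$, the probability that $\mathcal C$ meets a fixed bounded set tends to $0$. The two CRCMs are therefore equal, and item 2 is proved. \qed

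\end{document}
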